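# Permanent Unruh Effect for an Accelerated Impurity in the Homogeneous Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity on a hyperbolic trajectory in a three-dimensional Bose-Einstein condensate is studied with the Bogoliubov dispersion relation kept exactly. The excitations it radiates are known not to be thermal, and dispersion is expected to end any thermal response after a short time. We show that the density fluctuation at the impurity nevertheless becomes a stationary thermal noise at exactly the Unruh temperature, for every acceleration and every coherence length. This regime sets in where the Lorentz invariant description fails, and it never ends. Transition probabilities converge to the Planck form, with an explicit error bound. The correlation function of an oscillator carried by the impurity converges exponentially to that of thermal equilibrium at every coupling strength. The known infrared divergence of the radiated spectrum is identified with the zero frequency part of the thermal noise. The results are independent of the size of the impurity and include the point limit.

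## I. Introduction

In 1976 Unruh showed that a detector with constant proper acceleration $a$ responds to the vacuum of a relativistic field as it would to a heat bath at the temperature [1]

$$T_U=\frac{\hbar a}{2\pi k_Bc}. \tag{1}$$

The derivation uses Lorentz invariance at arbitrarily short wavelengths. A Bose-Einstein condensate (BEC) offers a test of this assumption. Its long waves are relativistic, with $c$ the speed of sound, while its short waves are dispersive and single out a rest frame.

Suzuki solved the Bogoliubov model with a classical impurity on a given trajectory [2,3]. For the hyperbola, the spectrum of emitted Bogoliubov excitations (bogolons) is not Planckian. It was concluded in Ref. [2] that the condensate is not a heat bath for an accelerated impurity, and it was suggested that the usual thermal response may come from an improper regularization.

Later work has mostly treated dispersion as an obstacle. Retzker *et al.* found a thermal response in a BEC provided that the interaction stops before dispersive modes are reached [4]. Rinaldi computed dispersive corrections to the response [5]. Campo and Obadia showed that single modes of a superluminal field keep the Boltzmann ratio, but that the rates are not stationary and the Kubo-Martin-Schwinger (KMS) condition is lost. They concluded that there is no Unruh effect without Lorentz invariance [6]. A recent study of Lorentz violating fields also finds a nonstationary response [7]. Thermal behavior has been recovered by accelerating the preferred frame itself [8], or approximately by using a detector too large to feel the dispersion [9].

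In this paper we show that a condensate at rest, with its full dispersion, does become a heat bath at the temperature (1). We keep the trajectory and the constant density coupling of Ref. [2], and we give the impurity internal levels which run on its proper time. The reason for the effect is simple. The impurity approaches the speed of sound, and along a sonic line the dispersion makes the density correlation decay as $1/t^2$. This is the one power law that the relation $t\sim e^{a\tau/c}$ turns into a stationary thermal correlation. To our knowledge this regime has not been identified before.

Several ingredients are known. A level spacing scaled as $1/t$ converts scale invariant vacuum noise into thermal noise, as in the timelike Unruh effect [10] and its BEC version [11]. Uniform motion near the speed of sound shows critical behavior in time [12,13]. Accelerated oscillators in Lorentz invariant fields have been solved exactly [14,15], and Sec. VI extends their late time result to the dispersive condensate.

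In Sec. II we define the model. In Sec. III we obtain the Planck spectrum, and in Sec. IV the correlation of the time-integrated density. Sec. V contains examples, including the impurity of Ref. [2]. In Sec. VI we treat an oscillator at arbitrary coupling. We discuss the results in Sec. VII. The Appendix proves the estimates on oscillatory integrals.

## II. Model Hamiltonian and its Correlation Function

### A. The Model

The condensate has density $n$, boson mass $M$ and interaction constant $g=4\pi\hbar^2a_s/M=Mc^2/n$. Its excitation frequency is $\omega_k=ck\sqrt{1+\xi^2k^2}$, where $\xi=\hbar/(2Mc)$ is the coherence length. We use units $\hbar=c=k_B=a=1$. Then $T_U=1/2\pi$, and $\xi$ stands for the dimensionless number $a\xi/c^2$. The trajectory is

$$t=\sinh\tau,\qquad z=\cosh\tau,\qquad \tau\ge0 . \tag{2}$$

The Hamiltonian in the laboratory is

$$H(t)=\int d^3k\,\omega_k b^\dagger_{\mathbf k}b_{\mathbf k}+\frac{d\tau}{dt}H_{\rm imp}+A\int d^3k\,f_k\left(b_{\mathbf k}e^{ik_zz(t)}+{\rm h.c.}\right),\qquad f_k^2=\frac{n\lambda^2}{(2\pi)^3}\frac{k^2\,w(\xi k)}{2M\omega_k}. \tag{3}$$

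Here $H_{\rm imp}$ and $A$ act on the internal state of the impurity. For $H_{\rm imp}=0$ and $A=1$, this is the Hamiltonian of Ref. [2] in the thermodynamic limit. The mean field term $\lambda nA$ is taken to be cancelled by an external field. The factor $d\tau/dt$ simulates time dilation and has to be imposed from outside, as proposed in Ref. [4]. The bogolons start in their vacuum.

The squared form factor $w\ge0$ is smooth and even, and

$$w(0)=1,\qquad |w^{(j)}(x)|\le w_j(1+|x|)^{-j}\quad(j=0,1,2,\dots). \tag{4}$$

We work with rapidly decreasing $w$, but every constant in our estimates depends on $w$ only through the numbers $w_j$. The point impurity is the limit $\ell\to0$ of $w=e^{-\ell^2x^2}$, which obeys (4) uniformly for $\ell\le1$. The letter $K$ denotes constants which may change from line to line.

The coupling $\lambda$ will enter through one dimensionless number. In ordinary units it is

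$$\alpha=\frac{n\lambda^2}{12\pi^2\hbar Mc^3\xi^2}=\left(\frac\lambda g\right)^2\frac83\sqrt{\frac{na_s^3}{\pi}}, \tag{5}$$

that is, $(\lambda/g)^2$ times the quantum depletion of the condensate.

### B. Reduction to Uniform Motion

In the interaction picture the impurity couples to

$$X(t)=\int d^3k\,f_k\left(b_{\mathbf k}e^{-i\omega_kt+ik_zz(t)}+{\rm h.c.}\right).$$

For two points on the hyperbola, define

$$\eta=\frac{\tau+\tau'}2,\quad s=\tau-\tau',\quad y=2\sinh\frac s2,\quad \gamma=\cosh\eta,\quad v=\tanh\eta .$$

Then $t-t'=\gamma y$ and $z(t)-z(t')=v(t-t')$. The vacuum correlation is therefore exactly that of a uniform motion with the velocity $v$ of the chord:

$$\langle X(t)X(t')\rangle=C_v(t-t'),\qquad C_v(u)=\int d\nu\,J_v(\nu)e^{-i\nu u}, \tag{6}$$

where $J_v(\nu)=\int d^3k\,f_k^2\,\delta(\nu-\omega_k+vk_z)$. The angular integration gives

$$J_v(\nu)=\frac{3\alpha\xi^2}{2v}\int_{|\omega_k-\nu|<vk}dk\,F(k),\qquad F(k)=\frac{w(\xi k)\,k^2}{\sqrt{1+\xi^2k^2}} . \tag{7}$$

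For $v\le1$ this vanishes when $\nu\le0$, which is Landau's criterion.

## III. Spectral Density and Transition Probability

### A. Spectral Density near the Speed of Sound

Let $1/2\le v\le1$ and $\nu>0$. Put $x=\xi k$, $\epsilon=\xi\nu$ and $\varpi(x)=x\sqrt{1+x^2}$. Then (7) reads

$$J_v(\nu)=\frac\alpha\xi\,j,\qquad j=\frac3{2v}\int_{x_-}^{x_+}\frac{w(x)\,x^2dx}{\sqrt{1+x^2}},\qquad \varpi(x_\pm)\mp vx_\pm=\epsilon . \tag{8}$$

Note that $\epsilon\ge\varpi(x_+)-x_+\ge K^{-1}\min(x_+^3,x_+^2)$ and $x_-\le\epsilon$.

For $\epsilon\ge1$ we have $j\le Kx_+^2\le K\epsilon$, so that $|j-\epsilon|\le K\epsilon^{5/3}$. For $\epsilon\le1$ we have $x_+\le K\epsilon^{1/3}$. Using $\varpi(x)=x+x^3/2+O(x^5)$ and $w=1+O(x^2)$, we find

$$vj=\tfrac12x_+^3+O(x_+^5+x_-^3)=\epsilon-(1-v)x_++O(\epsilon^{5/3}).$$

Division by $v$ adds a term of order $(1-v)\epsilon$. Hence, for all $\nu>0$,

$$|J_v(\nu)-\alpha\nu|\le K\alpha\left[(1-v)\,\xi^{-2/3}\nu^{1/3}+\xi^{2/3}\nu^{5/3}\right], \tag{9}$$

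where $K$ depends only on the $w_j$. At the speed of sound the condensate is thus an Ohmic bath, $J_1(\nu)\simeq\alpha\nu$. The coefficient $\alpha\propto\xi^{-2}$ is fixed by the curvature of the dispersion, and it cannot be found by expanding in $\xi$.

### B. The Planck Spectrum

Let $h$ be a smooth complex function supported in $[-L,L]$. For $\tau_0\ge L+1$, set

$$Y=\int dt\,h(\tau(t)-\tau_0)X(t),\qquad\gamma_0=\cosh\tau_0 .$$

Suppose that the coupling is switched by a function $\chi(\tau-\tau_0)$. The lowest order probability of a transition $i\to j$ with energy change $\Delta$ is then $|A_{ji}|^2\langle Y^\dagger Y\rangle$, with $h(\tau)=\chi(\tau)e^{i\Delta\tau}$.

We use $dt\,dt'=(\gamma^2+y^2/4)\,d\eta\,ds$ and $dy=\sqrt{1+y^2/4}\,ds$. Eq. (6) gives the exact formula

$$\langle Y^\dagger Y\rangle=\int d\eta\int d\nu\;\gamma J_v(\nu/\gamma)\int dy\,\Psi_\eta(y)e^{-i\nu y}, \tag{10}$$

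where

$$\Psi_\eta(y)=h^*\!\left(\eta-\tau_0+\tfrac s2\right)h\!\left(\eta-\tau_0-\tfrac s2\right)\frac{1+y^2/4\gamma^2}{\sqrt{1+y^2/4}} .$$

Only $|\eta-\tau_0|\le L$ contributes. There $v>1/2$ and $e^{-L}\le\gamma/\gamma_0\le e^L$. The support and the derivatives of $\Psi_\eta$ are bounded uniformly in $\eta$ and $\tau_0$. The $y$ integral therefore decreases faster than any power of $\nu$, uniformly.

Since $1-v\le\gamma^{-2}$, eq. (9) yields for $\nu>0$

$$|\gamma J_v(\nu/\gamma)-\alpha\nu|\le K\alpha\left[(\xi\gamma^2)^{-2/3}\nu^{1/3}+(\xi/\gamma)^{2/3}\nu^{5/3}\right]. \tag{11}$$

We may thus replace $\gamma J_v(\nu/\gamma)$ by $\alpha\nu$ in (10), with an error of order $\alpha[(\xi\gamma_0^2)^{-2/3}+(\xi/\gamma_0)^{2/3}]$. The $\nu$ integral then gives $-\alpha/(y-i0)^2$.

The term $y^2/4\gamma^2$ in $\Psi_\eta$ contributes $O(\alpha\gamma_0^{-2})$. This is covered by the previous error, because the product of $(\xi\gamma_0^2)^{-2/3}$ and $(\xi/\gamma_0)^{2/3}$ is $\gamma_0^{-2}$. What remains is the kernel

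$$W_U(s)=-\frac{\alpha}{4\sinh^2\frac{s-i0}{2}}=\alpha\int_{-\infty}^\infty dE\,S(E)e^{-iEs},\qquad S(E)=\frac{E}{1-e^{-2\pi E}}, \tag{12}$$

integrated against $h^*(\tau)h(\tau')$. The Fourier transform in (12) is the standard one of the Unruh effect. We have proved the following.

**Theorem 1.** *Let $\hat h(E)=\int d\tau\,h(\tau)e^{iE\tau}$. For all $\xi>0$ and $\tau_0\ge L+1$,*

$$\left|\langle Y^\dagger Y\rangle-\alpha\int dE\,S(E)|\hat h(E)|^2\right|\le K\alpha\left[(\xi\gamma_0^2)^{-2/3}+(\xi/\gamma_0)^{2/3}\right], \tag{13}$$

*where $K$ depends only on $h$ and the $w_j$.*

The bound also holds for the point impurity, since $\langle Y^\dagger Y\rangle$ increases monotonically as $\ell\to0$.

The limit is stationary in proper time. It obeys the KMS condition $S(-E)=e^{-E/T_U}S(E)$ at all frequencies. Since $X$ is Gaussian, its higher correlation functions converge to the thermal ones as well. Taking $\tau_0\to\infty$ and then a broad window $\chi$, we obtain the transition rate per unit proper time,

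$$\Gamma_{i\to j}=2\pi\alpha|A_{ji}|^2\,\frac{\Delta}{e^{\Delta/T_U}-1}. \tag{14}$$

## IV. Emergent Thermal Field

To go beyond lowest order we need the whole history of the noise. It is described by

$$\Phi(\tau)=\int_0^{\sinh\tau}dt\,X(t).$$

From now on, constants may also depend on $\xi$ and $\alpha$. In the Appendix we prove that

$$|C_1(u)+\alpha u^{-2}|\le K|u|^{-8/3}\quad(|u|\ge1),\qquad |C_1(u)|\le K|u|^{-3/2}\quad(|u|\le1), \tag{15}$$

and that, for $0\le v\le1$,

$$|C_v(u)-C_1(u)|\le K(1-v)\varphi(u),\qquad\varphi(u)=\min(|u|^{-1/2},|u|^{-4/3}). \tag{16}$$

We write $\langle X(t)X(t')\rangle=C_1(t-t')+\delta C(t,t')$. On the hyperbola,

$$1-v\le2e^{-\tau-\tau'}\le\frac2{(1+t)(1+t')} .$$

Splitting the range of integration at $t'=t/2$ shows that $\int_0^\infty dt'\,\varphi(t-t')/(1+t')\le K/(1+t)$. Therefore

$$\int_0^\infty dt'\,|\delta C(t,t')|\le\frac K{(1+t)^2}. \tag{17}$$

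The sonic part $C_1$ is handled by the function

$$Q(u)=\int_0^\infty d\nu\,\frac{J_1(\nu)}{\nu^2}\left(1-e^{-i\nu u}\right),\qquad Q''=C_1,\qquad Q(-u)=Q(u)^* .$$

It is bounded for $|u|\le1$, by (9) and because $f_k^2/(\omega_k-k)^2$ is integrable at large $k$. The Riemann-Lebesgue lemma gives $Q'(\infty)=0$, so (15) implies $Q'(u)=\alpha/u+O(u^{-5/3})$ for $u\ge1$. By (9), $J_1/\nu^2-\alpha/\nu$ is integrable near $\nu=0$, so Dirichlet's integral gives ${\rm Im}\,Q(\infty)=\pi\alpha/2$. Hence there is a real constant $Q_0$ such that

$$|Q(u)-\alpha\ln(iu)-Q_0|\le K|u|^{-2/3}\qquad(u\ne0), \tag{18}$$

where $\ln(iu)=\ln|u|+\frac{i\pi}2{\rm sgn}\,u$.

Integrating twice, we have

$$\langle\Phi(\tau)\Phi(\tau')\rangle=Q(t)+Q(-t')-Q(t-t')+\int_0^t\!\!\int_0^{t'}\delta C . \tag{19}$$

Let $m=\min(\tau,\tau')$. By (17), the last term is a constant plus $O(e^{-m})$. The first two terms equal $2\alpha\eta$ plus a constant, up to $O(e^{-2m/3})$. In the third term we use (18), together with $|t-t'|\ge e^\eta|s|/2$ and $\ln(2\cosh\eta)=\eta+O(e^{-2\eta})$. The result, for all $\tau\ne\tau'$, is

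$$\langle\Phi(\tau)\Phi(\tau')\rangle=-\alpha\ln\left(i\sinh\frac s2\right)+\alpha\eta+D_0+O\!\left(e^{-2m/3}(1+|s|^{-2/3})\right), \tag{20}$$

with a constant $D_0$. At equal times, (19) gives

$$\langle\Phi(\tau)^2\rangle\le K(1+\tau). \tag{21}$$

The first term of (20) is the correlation of a chiral massless field at the temperature $T_U$. Applying $\partial_\tau\partial_{\tau'}$ to it reproduces $W_U$.

## V. Examples

### A. Impurity without Internal Structure

Take $A=1$ and $H_{\rm imp}=0$, as in Ref. [2]. Let the coupling start at $t=0$ and be removed by a smooth profile $\chi(\tau-\tau_0)$, which falls from 1 to 0 in a bounded interval. The final state is coherent, and its bogolon number is exactly $\mathcal N=\langle(\int dt\,\chi X)^2\rangle$.

Since $\int dt\,\chi X=-\int d\tau\,\chi'\Phi$ and $\int d\tau\,\chi'=-1$, eq. (20) gives

$$\mathcal N=\alpha\tau_0+{\rm const}+O(e^{-2\tau_0/3}). \tag{22}$$

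In ordinary units, bogolons are produced at the rate $2\pi\alpha k_BT_U/\hbar$ per unit proper time. This is the limit $\Delta\to0$ of the Planck rate (14). It is a dispersive counterpart of the relation between bremsstrahlung and zero energy Rindler quanta [16].

We can compare this with the infrared spectrum found in Ref. [2],

$$d\mathcal N\simeq\frac{2n\lambda^2}{(2\pi)^3M}\frac{k\cos^2\theta\,dk\,do}{(\sin^2\theta+\xi^2k^2)^2},$$

where $do$ is the element of solid angle. Its integral over the forward cone is $3\alpha\,dk/k$. A forward mode $k$ is formed at $t\sim1/(\xi^2k^3)$, so that $3\,|dk|/k\simeq d\tau$, in agreement with (22). The infrared divergence of that nonthermal spectrum is thus the signature of a thermal noise which lasts forever.

Eq. (22) also applies to a two-level impurity which couples to the condensate in only one of its states. Its Ramsey contrast is $e^{-\mathcal N/2}$ at any coupling, and no modulation of the level spacing is needed.

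### B. Weak Acceleration

Let $\xi\to0$ with $\zeta=\xi\gamma^2$ and $\nu$ fixed. Substituting $x_+=r/\gamma$ and $\epsilon=\xi\nu/\gamma$ in (8), we find

$$\frac{\gamma J_v(\nu/\gamma)}\alpha\to\frac{r^3}{2\zeta},\qquad r^3+r=2\zeta\nu . \tag{23}$$

For $\zeta\ll1$ the right side is $4\zeta^2\nu^3$, the result for linear dispersion. It is not stationary, because the density is not a Lorentz scalar. For $\zeta\gg1$ it is $\nu-(2\zeta)^{-2/3}\nu^{1/3}+\dots$, so the first exponent in (11) is optimal.

The thermal regime begins at $\zeta\sim1$, which in ordinary units is

$$\tau\simeq\frac c{2a}\ln\frac{c^2}{a\xi}.$$

This is just the time at which dispersion ceases to be a small correction.

### C. Subsonic and Supersonic Terminal Speeds

The time dependence of the level spacing is not enough to produce the effect. To see this, keep the clock $t=\sinh\tau$ and change the trajectory to $z=V\cosh\tau$. Eq. (10) remains valid with $v=V\tanh\eta$.

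For $0<V<1$, the range of integration in (7) lies in $k\le\nu/(1-V)$. Thus $J_v(\nu)\le K\nu^3$, and

$$\langle Y^\dagger Y\rangle=O(\gamma_0^{-2}).$$

The impurity decouples.

For $V>1$, eq. (7) shows that $J_v(\nu)\le K(1+|\nu|)$. It also shows that $J_v(\nu)$ is continuous and positive at $(v,\nu)=(V,0)$. Dominated convergence in (10) gives

$$\gamma_0^{-1}\langle Y^\dagger Y\rangle\to2\pi J_V(0)\int d\tau\,e^\tau|h(\tau)|^2 .$$

This is independent of $\Delta$, so upward and downward transitions are equally likely. A stationary response at a finite temperature occurs only for $V=1$, the trajectory of constant proper acceleration.

## VI. Dynamics of an Oscillator Impurity

We now include the back reaction of the condensate on the internal state, to all orders. Take $A=q$ and $H_{\rm imp}=(p^2+\Omega^2q^2)/2$ with $\Omega>0$, and start the coupling at $t=0$. The oscillator may be in any state with finite $\langle q^2+p^2\rangle$. Constants may now depend also on $\Omega$ and on this expectation value. We write $\|O\|=\langle O^\dagger O\rangle^{1/2}$.

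Define the friction kernel

$$G(u)=2\int_0^\infty d\nu\,\frac{J_1(\nu)}\nu\cos\nu u=2\,{\rm Im}\,Q'(u).$$

Since $G'=2\,{\rm Im}\,C_1$ and $G(\infty)=0$, eqs. (15) and (18) give

$$|G(u)|\le K\min(u^{-1/2},u^{-5/3}),\qquad\Gamma\equiv\int_0^\infty du\,G(u)=\pi\alpha . \tag{24}$$

We add to (3) the time independent counterterm $G(0)q^2/2$ of Caldeira and Leggett [17]. It cancels the energy of the cloud that a sonic impurity carries with it.

### A. Equations of Motion

Solving the Heisenberg equation for $b_{\mathbf k}$, we obtain $dq/d\tau=p$ and

$$\frac{dp}{dt}=-\frac{d\tau}{dt}\Omega^2q-G(0)q-X(t)-2\int_0^tdt'\,{\rm Im}\langle X(t)X(t')\rangle\,q(t').$$

The counterterm and the contribution of $C_1$ combine into $-\frac d{dt}(G*q)$, where $G*q=\int_0^tdu\,G(u)q(t-u)$. In terms of $P=p+G*q+\Phi$, the exact equations are therefore

$$\frac{dq}{d\tau}=P-\Gamma q-\Phi+r_1,\qquad\frac{dP}{d\tau}=-\Omega^2q+r_2, \tag{25}$$

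with

$$r_1=\Gamma q-G*q,\qquad r_2=-2\cosh\tau\int_0^tdt'\,{\rm Im}\,\delta C(t,t')\,q(t').$$

These are linear Volterra equations with integrable kernels, so they have a unique solution for all times.

To estimate $r_1$ and $r_2$, let

$$Z(\tau)=\sqrt{1+\tau}+\sup_{\sigma\le\tau}\left(\|q(\sigma)\|+\|P(\sigma)\|\right).$$

Eqs. (21) and (24) give $\|p(\sigma)\|\le KZ(\tau)$ for $\sigma\le\tau$. For $u\le t/2$, the proper time between $t-u$ and $t$ is at most $2u/t$. Hence $\|q(t)-q(t-u)\|\le KZu/t$, and for $t\ge1$,

$$\|r_1\|\le KZ\left[\frac1t\int_0^{t/2}du\,u|G(u)|+\int_{t/2}^\infty du\,|G(u)|\right]\le KZt^{-2/3}.$$

For $t\le1$ we simply have $\|r_1\|\le KZ$. Eq. (17) gives $\|r_2\|\le KZ/(1+t)$. Thus

$$\|r_1\|+\|r_2\|\le Ke^{-2\tau/3}Z(\tau). \tag{26}$$

### B. Approach to Equilibrium

Let $R$ solve $\ddot R+\Gamma\dot R+\Omega^2R=0$ with $R(0)=0$ and $\dot R(0)=1$. Let $\mu_0>0$ be the slower decay rate of this equation, and fix

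$$0<\mu<\mu_1<\min(\mu_0,2/3).$$

The propagator of the homogeneous part of (25) is bounded by $Ke^{-\mu_1\tau}$, and its $qq$ element is $\dot R$. Variation of constants, with (21) and (26), gives

$$Z(\tau)\le K\sqrt{1+\tau}+K\int_0^\tau d\sigma\,e^{-2\sigma/3}Z(\sigma).$$

Gronwall's inequality then yields $Z\le K\sqrt{1+\tau}$. No smallness of the coupling is needed, because $e^{-2\sigma/3}$ is integrable. Inserting this bound into (26) and using variation of constants once more, we find

$$\|q(\tau)-q_*(\tau)\|\le Ke^{-\mu_1\tau},\qquad q_*(\tau)=-\int_0^\tau d\sigma\,\dot R(\tau-\sigma)\Phi(\sigma). \tag{27}$$

We next compute $\langle q_*(\tau+s)q_*(\tau)\rangle$ from (20), for $s$ in a bounded interval. The error term of (20) is locally integrable and contributes $O(e^{-\mu_1\tau})$. In the other terms we extend both integrals to $-\infty$. The cost is $O((1+\tau)e^{-\mu_1\tau})$, since these terms grow at most linearly.

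The terms $\alpha\eta+D_0$ now drop out, because $\int_0^\infty\dot R=0$. In the logarithmic term we integrate by parts in both variables, mollifying $R$ first. This gives

$$\iint d\sigma\,d\sigma'\,R(\tau+s-\sigma)R(\tau-\sigma')W_U(\sigma-\sigma'),$$

with $R$ set to zero for negative arguments. It is evaluated by (12), the Fourier transform of $R$ being $(\Omega^2-E^2-i\Gamma E)^{-1}$. In particular $\|q_*\|$ is bounded. By (27) and the Schwarz inequality we can then replace $q_*$ by $q$, and we arrive at the following result.

**Theorem 2.** *For every $\xi>0$, $\alpha>0$ and $\Omega>0$, every initial oscillator state with finite $\langle q^2+p^2\rangle$, and every $\mu<\min(\mu_0,2/3)$,*

$$\langle q(\tau+s)q(\tau)\rangle=\frac1\pi\int_{-\infty}^\infty dE\,\frac{\Gamma E}{(\Omega^2-E^2)^2+\Gamma^2E^2}\,\frac{e^{-iEs}}{1-e^{-E/T_U}}+O(e^{-\mu\tau}) \tag{28}$$

*as $\tau\to\infty$, uniformly for bounded $s$. Here $\Gamma=\pi\alpha$.*

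The theorem includes the point impurity. Although $G(0)$ diverges as $\ell\to0$, it does not appear in (25). The kernels $G$ and $\delta C$ converge pointwise under the integrable bounds (24) and (16). The field $\Phi$ converges in norm, by (21) and dominated convergence in $\mathbf k$. Gronwall's inequality then gives the convergence of $q$ on bounded intervals, and the error in (28) is uniform in $\ell$.

The integral in (28) is the equilibrium correlation of a damped oscillator at the temperature $T_U$. It satisfies the fluctuation-dissipation relation exactly, and it has the same form as in the Lorentz invariant theory [15]. The coherence length enters only through the damping constant, and the form factor does not enter at all.

## VII. Conclusion and Discussion

We have shown that a uniformly accelerated impurity in the homogeneous BEC finds itself at late times in a heat bath at the Unruh temperature. This holds for every ratio of $\xi$ to $c^2/a$. The Planck spectrum is approached with the bound (13), and an oscillator thermalizes according to (28) at any coupling.

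These results agree with the radiation spectrum calculated in Ref. [2], but not with the inference drawn from it. That spectrum counts bogolons in the laboratory, whereas a detector measures the field along its own path. The thermal response appears here in a model whose short distance behavior is fully specified, so it cannot be attributed to a regularization.

Nor is there a conflict with the calculations of Ref. [6], which concern a scalar coupling that is constant in proper time. The condensate supplies a density coupling that is constant in laboratory time, and this is what makes the late response stationary. Lorentz invariance is therefore not necessary for a permanent thermal response on the hyperbola.

The scope of the results should be kept in mind. We have used the linear Bogoliubov coupling in an infinite condensate at zero temperature, and the trajectory is prescribed. A freely recoiling impurity obeys a different power law at the speed of sound [13]. The temperature refers to proper time, so the corresponding laboratory frequencies decrease as $1/t$. Theorem 2 requires the counterterm to be tuned exactly. For a general system of discrete levels, we have obtained transition probabilities only to lowest order. The long time behavior of a two-level impurity with transverse coupling of fixed strength remains open.

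## Appendix: Oscillatory Integrals

We prove (15) and (16). Since $C_v(-u)=C_v(u)^*$, we take $u>0$. For $|v|\le1$, let

$$I[b](u,v)=\int_0^\infty dk\,b(k)e^{-iu\psi(k)},\qquad\psi=\omega_k-vk .$$

We say that $b$ has type $(m,m')$, with $m,m'\ge0$, if for all $j$ its $j$th derivative is $O(k^{m-j})$ for $k\le1$ and $O(k^{m'-j})$ for $k\ge1$. For such $b$ we claim that, uniformly in $v$,

$$|I[b]|\le Ku^{-(m+1)/3}\quad(u\ge1),\qquad|I[b]|\le Ku^{-(m'+1)/2}\quad(u\le1). \tag{A1}$$

Indeed, $\psi'\ge\omega_k'-1\ge K^{-1}\min(k^2,k)$. The bounds $|\omega_k''|\le K\min(k,1)$ and $|\omega_k^{(j+1)}|\le K_j(1+k)^{1-j}$ then give $|\psi^{(j+1)}|\le K_jk^{-j}\psi'$ for $j\ge1$.

Decompose $b$ by a smooth dyadic partition of unity, and integrate each piece by parts $N$ times. The piece at $k\sim\kappa$ is bounded by

$$K\kappa^{m+1}\min\{1,(u\kappa^3)^{-N}\}\quad(\kappa\le1),\qquad K\kappa^{m'+1}\min\{1,(u\kappa^2)^{-N}\}\quad(\kappa\ge1).$$

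Summation over $\kappa$, with $N$ large, proves (A1). The same summable bounds show that $I[b]$ converges as $\ell\to0$ for the amplitudes used below.

With $B=3\alpha\xi^2/2$ and $F$ as in (7), the correlation function is

$$C_v(u)=B\int_{-1}^1d\beta\,I[kF](u,v\beta)=\frac B{iuv}\big(I[F](u,v)-I[F](u,-v)\big). \tag{A2}$$

The amplitude $kF$ has type $(3,2)$. The first form thus gives $|C_v|\le Ku^{-3/2}$ for $u\le1$, and $|C_v|\le Ku^{-4/3}$ for $u\ge1$.

For $v=1$ we use the second form and integrate by parts once:

$$I[F](u,\pm1)=\frac1{iu}\big(h_\pm(0)+I[h_\pm'](u,\pm1)\big),\qquad h_\pm=\frac F{\omega_k'\mp1}.$$

The functions $h_\pm$ are smooth and even, with $h_+(0)=2/(3\xi^2)$ and $h_-(0)=0$. Their derivatives have type $(1,0)$. Hence $C_1(u)=-\alpha u^{-2}+O(u^{-8/3})$ for $u\ge1$, which completes (15).

For (16), first let $u\ge1$. If $v\le1/2$, the claim follows from the bound on $C_v$ just obtained. If $v\ge1/2$, we differentiate (A2):

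$$v\,\partial_vC_v=-C_v+B\big(I[kF](u,v)+I[kF](u,-v)\big)=O(u^{-4/3}).$$

Now let $u\le1$. The amplitude $k^3F$ has type $(5,4)$, so that

$$\partial_v^2C_v=-Bu^2\int_{-1}^1d\beta\,\beta^2I[k^3F](u,v\beta)=O(u^{-1/2}).$$

Since $C_v$ is even in $v$, the same bound holds for $\partial_vC_v$. In both cases, integration from $v$ to 1 gives (16).
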